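\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\LS}{\mathcal{L}(S)}
\newcommand{\up}{^{\uparrow}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Matrix representations and filters]{The irreducible matrix representations of an inverse semigroup: a short proof using filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg used groupoid algebras to show that the finite dimensional simple modules of an inverse semigroup are induced from groups.
Lawson, Margolis and Steinberg gave a second proof, using a theorem of Green and a universal property of the semigroup of filters.
We give a proof that needs none of these tools.
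A vector with fewest components shows that the induced modules are simple, and an idempotent of least positive rank shows that there are no others.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Munn \cite{Munn} determined the finite dimensional irreducible representations of an arbitrary inverse semigroup $S$ over a field $k$ by reducing to the $0$-simple case.
Steinberg \cite{S} later showed that they are induced from the isotropy groups of the finite orbits of Paterson's \'etale groupoid \cite{Paterson}.
Building on work of Lenz \cite{Lenz}, Lawson, Margolis and Steinberg \cite{LMS} identified this groupoid with the inverse semigroup $\LS$ of filters of $S$ under its restricted product.
They then stated and proved the classification in terms of $\LS$ \cite[Theorem~4.6]{LMS}.

Our aim is a simpler proof of that theorem, for all $S$ and all $k$.
It appears below as Theorem~\ref{main}.
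Section~2 constructs $\LS$ from scratch, and Section~3 contains the proof.
The other main result of \cite{LMS}, the comparison with the constructions of Lenz and Paterson, is not needed for this; we deduce it from Section~2 in the Appendix.

The proof in \cite{S} first identifies $kS$ with the convolution algebra of Paterson's groupoid.
It then constructs a restriction functor right adjoint to induction, and shows that this sends simple modules to simple modules or to zero.
The proof in \cite{LMS} applies Green's theorem on the rings $eAe$ \cite[Chapter~6]{Green} to Rees quotients of $\LS$.
It has to extend representations from $S$ to $\LS$ by directed meets, show that each filter acts like an element of $S$, and establish finite index by counting commuting idempotent matrices.
None of these steps occurs here.
We never let the whole of $\LS$ act on a module, and we never prove that a restriction is simple, because any simple submodule of it will serve.
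Finite index is read off from a dimension count at the very end.

The closest earlier argument is Steinberg's.
Proposition~\ref{simple} is the inverse semigroup case of \cite[Proposition~7.19]{S}.
The ideas of isolating one component of a vector and translating it, of letting a germ act through a representative, and of finishing with Schur's lemma all come from that paper.
Where Steinberg isolates a component with a compact open set, we use the device familiar from the Dedekind--Artin proof of the independence of characters.
Elements of least positive rank go back to Munn's work, and minimal non-zero idempotents are used in both \cite{S} and \cite{LMS}.
The overall pattern is that of Clifford theory \cite{Clifford}, with the idempotents in the role of an abelian normal subgroup.
What we contribute is the shortened route.

We assume only the first properties of inverse semigroups, as found in \cite{Lawson}.
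Put $\dom(s)=s^{-1}s$ and $\ran(s)=ss^{-1}$.
We write $E(X)$ for the set of idempotents of a subset $X$, and $E=E(S)$.
The natural partial order is given by $s\le t$ if and only if $s=t\,\dom(s)$.
It is compatible with products and inverses, and everything below an idempotent is idempotent.
For an idempotent $e$ of an inverse semigroup,
\[
L_e=\{x\colon \dom(x)=e\},\qquad G_e=\{x\colon \dom(x)=e=\ran(x)\}
\]
are its $\mathcal L$-class and its maximal subgroup.
The idempotents $\mathcal D$-related to $e$ are the $\ran(x)$ with $x\in L_e$, and their number is the \emph{index} of $e$.
A $kS$-module is a $k$-vector space on which $S$ acts linearly on the left; a zero of $S$ need not act as $0$.
It is \emph{simple} if the action is non-zero and it has no proper non-zero submodule.

\section{The inverse semigroup of filters}

This section supplies the objects that occur in the theorem.
Its contents are known \cite{Lenz,LMS,ACHJL}, and we prove them so that nothing has to be quoted.

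A subset $A\subseteq S$ is \emph{directed} if it is non-empty and any two of its elements have a lower bound in $A$.
We write $A\up$ for the set of elements of $S$ lying above some element of $A$.
A \emph{filter} is a set $A\up$ with $A$ directed, and $\LS$ is the set of all filters.
Since the order is compatible with multiplication, the directed subsets form a semigroup under the product of subsets, and $(AB)\up$ depends only on $A\up$ and $B\up$.
Thus $\LS$ is a semigroup under
\[
A\up\cdot B\up=(AB)\up .
\]
We regard $S$ as a subsemigroup of $\LS$ by identifying $s$ with $\{s\}\up$.

A \emph{filter in $E$} is a non-empty subset $F\subseteq E$ that is closed under products and closed upwards in $E$.
For such a set $E(F\up)=F$.

\begin{lemma}\label{inverse}
The semigroup $\LS$ is inverse, with $x^{-1}=\{a^{-1}\colon a\in x\}$.
Its idempotents are the sets $F\up$ with $F$ a filter in $E$.
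\end{lemma}

\begin{proof}
If $a,b,c\in x$, then $ab^{-1}c$ lies above any common lower bound of $a,b,c$.
Together with $a=aa^{-1}a$, this gives $xx^{-1}x=x$.
The elements $F\up$ are commuting idempotents.
A regular semigroup whose idempotents commute is inverse, so it remains to show that there are no other idempotents.

Let $xx=x$ and $a\in x$, and choose $c\in x$ with $c\le a,a^2$.
Then $c^{-1}c\le a^{-1}a^2\le a$, and so $c=ac^{-1}c=c^{-1}c$ is idempotent.
Hence $x=E(x)\up$, and $E(x)$ is a filter in $E$.
\end{proof}

\begin{lemma}\label{rules}
Let $s,t\in S$ and $x\in\LS$, and let $e=F\up$ with $F$ a filter in $E$.
\begin{enumerate}
\item[(i)] If $s\in x$, then $x=s\,\dom(x)$. In particular, $fe=e$ for all $f\in F$.
\item[(ii)] $se=te$ if and only if $sf=tf$ for some $f\in F$.
\item[(iii)] $\dom(sx)=\dom(x)$ if and only if $\dom(s)\in\ran(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
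(i) Put $C=\{c\in x\colon c\le s\}$.
Since $x$ is directed, $x=C\up$ and $\dom(x)=\{c^{-1}c\colon c\in C\}\up$.
Now use $sc^{-1}c=c$ for $c\in C$.

(ii) If $(sF)\up=(tF)\up$, then this set contains $s$ and $t$, so $sf_1\le t$ and $tf_2\le s$ for some $f_1,f_2\in F$.
With $f=f_1f_2$ we get $sf\le tf\le sf$.
The converse follows from $fe=e$.

(iii) Put $f=\dom(s)$ and $p=\ran(x)$.
The equation $x^{-1}fx=x^{-1}x$ is equivalent, by conjugation, to $fp=p$.
The filter $fp$ contains $f$, so $fp=p$ implies $f\in p$.
The converse follows from (i).
\end{proof}

\section{Matrix representations}

We first construct simple modules from the maximal subgroups of $\LS$, and then show that every finite dimensional simple module arises in this way.
From now on $L_e$, $G_e$ and the index of $e$ are taken in $\LS$.

\subsection{Induced modules}

Let $e$ be an idempotent of $\LS$, and let $kL_e$ be the vector space with basis $L_e$.
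In the Sch\"utzenberger representation, $s\in S$ sends $x\in L_e$ to $sx$ if $sx\in L_e$, and to $0$ otherwise.
This is an action because $\dom(stx)\le\dom(tx)\le e$.
It commutes with right multiplication by $g\in G_e$, by Lemma~\ref{rules}(iii) and the equation $\ran(xg)=\ran(x)$.
A $kG_e$-module $N$ therefore gives a $kS$-module
\[
\Ind_e(N)=kL_e\otimes_{kG_e}N .
\]

Choose $T\subseteq L_e$ containing $e$ and having exactly one element for each value of $\ran$ on $L_e$, so that $|T|$ is the index of $e$.
Each $y\in L_e$ is uniquely of the form $xg$ with $x\in T$ and $g\in G_e$: we must take $\ran(x)=\ran(y)$ and $g=x^{-1}y$.
Hence
\begin{equation}\label{sum}
\Ind_e(N)=\bigoplus_{x\in T}x\otimes N ,
\end{equation}
and each summand is a copy of the vector space $N$.
By Lemma~\ref{rules}(i) and (iii), an idempotent $f\in E$ acts by
\begin{equation}\label{diagonal}
f(x\otimes n)=
\begin{cases}
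x\otimes n & \text{if } f\in\ran(x),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The next result places no restriction on the index.

\begin{proposition}\label{simple}
If $N$ is a simple $kG_e$-module, then the $kS$-module $\Ind_e(N)$ is simple.
\end{proposition}

\begin{proof}
The action is non-zero by \eqref{diagonal}.
Let $W$ be a non-zero submodule, and choose $0\ne w\in W$ with as few non-zero components in \eqref{sum} as possible.
Suppose that $w$ has non-zero components at distinct $x,y\in T$.
Since $\ran(x)\ne\ran(y)$, Lemma~\ref{inverse} gives $f\in E$ belonging to exactly one of these two filters.
By \eqref{diagonal}, the vector $fw\in W$ is non-zero and has fewer non-zero components, a contradiction.
Thus $w=x\otimes n$ with $n\neq0$.

Given $y\in L_e$, pick any $s\in yx^{-1}$.
By Lemma~\ref{rules}(i) we have $yx^{-1}=sxx^{-1}$, so $sx=y$ and $y\otimes n=sw\in W$.
It follows that $W$ contains $yg\otimes n=y\otimes gn$ for all $y\in L_e$ and $g\in G_e$.
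The vectors $gn$ span $N$, and so $W=\Ind_e(N)$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $S$ be an inverse semigroup and $k$ a field.
A $kS$-module is finite dimensional and simple if and only if it is isomorphic to $\Ind_e(N)$ for some idempotent $e\in\LS$ of finite index and some finite dimensional simple $kG_e$-module $N$.
\end{theorem}

\begin{proof}
Such an induced module is simple by Proposition~\ref{simple} and finite dimensional by \eqref{sum}.

Conversely, let $M$ be finite dimensional and simple.
Since $s=s\,\dom(s)$, not every idempotent annihilates $M$.
Choose $h\in E$ such that $V=hM$ has least positive dimension.
For $f\in E$ we have $fV=fhM=hfM\subseteq V$, so $fV$ is $V$ or $0$ by minimality.
Thus \emph{each idempotent of $S$ acts on $V$ as the identity or as zero}.
Those that act as the identity form a filter $F$ in $E$ containing $h$.
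Put $e=F\up$.

For $s\in S$ and $v\in V$ define
\[
(se)*v=sv .
\]
By Lemma~\ref{rules}(ii), this depends only on $se$ and $v$.
So $x*v$ is defined for all $x$ in the set $Se=\{se\colon s\in S\}$, which contains $L_e$ by Lemma~\ref{rules}(i).
For $t\in S$ and $x\in Se$ we have
\begin{equation}\label{left}
(tx)*v=t(x*v),\qquad\text{and}\qquad x*v=0\ \text{ if } x\notin L_e .
\end{equation}
The first equation is immediate.
For the second, if $se\notin L_e$ then $\dom(s)\notin F$ by Lemma~\ref{rules}(iii), and so $sv=s\,\dom(s)v=0$.

Now let $g\in G_e$.
From $he=e$ and $eg=g$ we get $hg=g$, so $g*v=h(g*v)\in V$.
If $x=se$ then $xg=sg$, and therefore
\begin{equation}\label{right}
(xg)*v=s(g*v)=x*(g*v).
\end{equation}
Since also $e*v=hv=v$, the operation $*$ makes $V$ a $kG_e$-module.
Being non-zero and finite dimensional, it has a simple submodule $N$.

By \eqref{right}, there is a linear map
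\[
\Ind_e(N)\longrightarrow M,\qquad x\otimes n\longmapsto x*n .
\]
It is a homomorphism of $kS$-modules by \eqref{left}, and it is non-zero because it sends $e\otimes n$ to $n$.
Both modules are simple, the first by Proposition~\ref{simple}, so it is an isomorphism.
Finally, \eqref{sum} gives $|T|\dim N=\dim M$, and so $e$ has finite index.
\end{proof}

Formulae \eqref{sum} and \eqref{diagonal} also give the uniqueness statement that accompanies the theorem in \cite{S,LMS}.

\begin{corollary}
Let $e$ run through representatives of the $\mathcal D$-classes of idempotents of finite index in $\LS$, and let $N$ run through the finite dimensional simple $kG_e$-modules up to isomorphism.
Then each finite dimensional simple $kS$-module is isomorphic to exactly one of the modules $\Ind_e(N)$.
\end{corollary}

\begin{proof}
Suppose that $\dom(z)=e$ and $\ran(z)=e'$.
Then $x\mapsto xz$ defines an isomorphism of $kS$-modules $kL_{e'}\to kL_e$, which matches the right actions under the isomorphism $g\mapsto z^{-1}gz$ from $G_{e'}$ to $G_e$.
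So $\mathcal D$-related idempotents yield the same induced modules, and the list is complete by Theorem~\ref{main}.

Let $M=\Ind_e(N)$.
For an idempotent $p\in\LS$, let $M_p$ consist of the vectors fixed by $E(p)$ and annihilated by $E\setminus E(p)$.
By \eqref{sum} and \eqref{diagonal}, $M_p=x\otimes N$ if $p=\ran(x)$ with $x\in T$, and $M_p=0$ otherwise.
Hence $M$ determines the $\mathcal D$-class of $e$.
If $g\in G_e$, then any $s\in g$ acts on $M_e=e\otimes N$ by $s(e\otimes n)=e\otimes gn$.
Hence $M$ determines $N$ as well.
\end{proof}

\section*{Appendix}

We deduce from Section~2 the remaining identifications made in \cite[Section~3]{LMS}.
The maps are the ones used there, up to left--right duality; see also \cite[Theorem~4.1]{ACHJL} for the topological statement.

\subsection*{Lenz's semigroup}
For directed sets, write $A\prec B$ if each element of $B$ lies above an element of $A$.
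Lenz's semigroup $\mathcal O(S)$ is the semigroup of directed subsets modulo the relation $A\prec B\prec A$.
Since $A\prec B$ says that $B\up\subseteq A\up$, this relation is the kernel of the surjective homomorphism $A\mapsto A\up$.
Therefore $\mathcal O(S)\cong\LS$.

\subsection*{Paterson's groupoid}
With actions written on the left, this groupoid consists of germs $[s,F]$, where $F$ is a filter in $E$ containing $\dom(s)$.
Two germs $[s,F]$ and $[t,F']$ are equal when $F=F'$ and $sf=tf$ for some $f\in F$.
The product $[s,F'][t,F]=[st,F]$ is defined when $(F')\up=(tFt^{-1})\up$.
The topology has as a basis the sets
\[
\{[s,F]\colon f\in F,\ f_1,\dots,f_n\notin F\},\qquad f_1,\dots,f_n\le f\le\dom(s),\quad n\ge 0 .
\]
Give $\LS$ the restricted product, in which $xy$ is defined only when $\dom(x)=\ran(y)$, and the topology generated by the sets
\[
U_{s;s_1,\dots,s_n}=\{x\colon s\in x,\ s_1,\dots,s_n\notin x\},\qquad s_1,\dots,s_n\le s .
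\]

Send $[s,F]$ to $se$, where $e=F\up$.
Then $\dom(se)=e$ by Lemma~\ref{rules}(iii), so the map is well defined and injective by (ii), and it is surjective by (i).
Since $\ran(te)=(tFt^{-1})\up$, composable pairs correspond to composable pairs, and $(se')(te)=ste$ when $e'=\ran(te)$.
Finally, if $\dom(s)\in F$ and $f\le\dom(s)$, then $sf\in se$ if and only if $f\in F$; indeed, $sf\in se$ gives $f=\dom(sf)\in\dom(se)=e$.
Hence the basic set of germs displayed above maps onto $U_{sf;sf_1,\dots,sf_n}$.
Taking $f=\dom(s)$ and $f_i=\dom(s_i)$ gives every $U_{s;s_1,\dots,s_n}$.
So the map is an isomorphism of topological groupoids.

\subsection*{The maximal subgroups}
Let $e=F\up$, and consider the inverse subsemigroup
\[
\overline F=\{s\in S\colon sFs^{-1}\subseteq F,\ s^{-1}Fs\subseteq F\}.
\]
For $s\in\overline F$ and $f\in F$ we have $\dom(s)\ge s^{-1}fs$ and $f\ge s(s^{-1}fs)s^{-1}$.
Thus $\dom(s)\in F$ and $(sFs^{-1})\up=e$, which shows that $E(\overline F)=F$ and $se\in G_e$.
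Conversely, if $s\in g\in G_e$, then $g=se$, and $s\in\overline F$ because $geg^{-1}=e=g^{-1}eg$.
So $s\mapsto se$ maps $\overline F$ onto $G_e$, and it is a homomorphism because $ete=te$ for $t\in\overline F$.
By Lemma~\ref{rules}(ii), its kernel is the minimum group congruence $\sigma$ on $\overline F$.
The group $G_e$ in Theorem~\ref{main} is therefore isomorphic to $\overline F/\sigma$.

\end{document}
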